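\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\bfa}{{\boldsymbol{a}}}
\newcommand{\bfb}{{\boldsymbol{b}}}
\newcommand{\MP}{\mathrm{MP}_{\bfa,\bfb}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\defn}[1]{\emph{#1}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corollary}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
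\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\newtheorem{example}[prop]{Example}

\title[The Mixed Multiset Partition Algebra at Every Parameter]{Simple Modules and Semisimplicity of the Mixed Multiset Partition Algebra at Every Parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\textbf{Abstract} The mixed multiset partition algebra centralizes the action of the symmetric group $S_n$ on a tensor product of symmetric and exterior powers of total degree $d$. Wilson constructed tableau bases for its simple modules over $\C$ when the parameter is an integer $n\geq 2d$. We construct tableau bases for all of its simple modules at every value of the parameter, semisimple or not, over any field in which $d!$ is invertible. We then determine in closed form when the algebra is semisimple, over every field on which it is defined. In contrast with the partition algebra, the non-semisimple parameters need not form an interval. Finally, we find the exact range of $n$ in which the algebra acts faithfully on polynomials in commuting and anti-commuting variables.

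\section{Introduction}

Suppose $A(\delta)$ is a family of cellular algebras depending on a parameter $\delta$. Each cell module $\Delta(\mu)$ carries a bilinear form, and the simple modules are the nonzero quotients $L(\mu)=\Delta(\mu)/\rad\Delta(\mu)$ by the radicals of these forms. On the level of dimensions,
\begin{align}
 \dim A(\delta)=\sum_\mu(\dim\Delta(\mu))^2\geq\sum_\mu(\dim L(\mu))^2,\label{eq:intro}
\end{align}
with equality exactly when $A(\delta)$ is semisimple. In the case of equality, a bijection of Robinson--Schensted--Knuth type can show that spanning sets of the simple modules are bases. Otherwise such a count is not enough, and one has to locate the radicals.

In \cite{Wil2}, Wilson introduced the mixed multiset partition algebra $\MP(\delta)=eP_d(\delta)e$. Here $\bfa$ and $\bfb$ are compositions of $r$ and $s$, $d=r+s$, $P_d(\delta)$ is the partition algebra, and $e$ symmetrizes according to $\bfa$ and antisymmetrizes according to $\bfb$. This extends the multiset partition algebras of \cite{NPS,OZ2,Wil1}. The main theorem \cite[Theorem 5.5]{Wil2} uses a super multiset RSK algorithm to give bases for the simple modules over $\C$ when $\delta$ is an integer $n\geq2d$.

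Over $\C$, the algebra $P_d(\delta)$ is semisimple unless $\delta\in\{0,1,\dots,2d-2\}$ \cite{MS}, so the difficulty lies in this window. The closest results there that we know of are the following.
\begin{itemize}
 \item In \cite{Mar}, Martin determines the composition factors of the cell modules of $P_d(\delta)$ over $\C$ for $\delta\neq0$. In \cite{Sha}, Shalile also treats characteristic $p>d$.
 \item In \cite{BDE}, the authors use the seminormal form of \cite{Eny} to construct bases of the simple $P_d(n)$-modules in characteristic zero, indexed by paths in an alcove geometry. This is the case $e=1$.
 \item In \cite{OMR}, the authors treat the case $\bfa=(d)$, $\bfb=\emptyset$ over $\C$ with $\delta\neq0$. They decide semisimplicity and find the decomposition numbers and the dimensions of the simple modules.
\end{itemize}
We treat all $\bfa$, $\bfb$ and $\delta$. After the definitions in Section~\ref{sec:prelim}, the paper proceeds as follows.

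In Section~\ref{sec:form}, we split each cell module of $P_d(\delta)$ into orthogonal pieces which are stable under $S_d$ and independent of $\delta$. On each piece the form is an explicit polynomial in $\delta$ times a fixed nondegenerate form.

In Section~\ref{sec:reps}, we attach a vector $z^\mu_T$ to each semistandard multiset partition tableau $T$ without empty boxes whose shape $\nu$ is obtained from $\mu$ by adding a horizontal strip. Our first main result, Theorem~\ref{thm:basis}, says that for every $\delta$, over any field with $d!\neq0$,
\[
 \{z_T^\mu:\text{no box of $\nu/\mu$ has content $\delta-\abs\mu$}\}
\]
is a basis of $eL(\mu)$. The nonzero $eL(\mu)$ are all of the simple $\MP(\delta)$-modules. We obtain bases of the radicals as well.

In Section~\ref{sec:ss}, we prove our second main result, Theorem~\ref{thm:ss}. Let $m$ be the number of nonzero parts of $\bfb$ and let $b$ be its largest part. Over any field where $e$ is defined, $\MP(\delta)$ is semisimple if and only if $d!\neq0$ and $\delta$ is not the image of an element of
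\begin{align}
 Z_{\bfa,\bfb}=\{0,1,\dots,2r+s+m-2\}\smallsetminus\{n: d-b<n<2b-d\}.\label{eq:Z}
\end{align}

Finally, in Section~\ref{sec:poly} we apply Theorem~\ref{thm:basis} to the $S_n$-module $\Sym^\bfa(\C^n)\otimes\bigwedge^\bfb(\C^n)$ for every $n$. We also show that $\MP(n)$ maps isomorphically onto its centralizer algebra exactly when $n\geq2r+s+m$, which sharpens the bound $n\geq2r+2s$ of \cite{Wil2}.

\section{Preliminaries and Definitions}\label{sec:prelim}

\subsection{Set Partitions and Multisets}

Fix compositions $\bfa$ of $r$ and $\bfb$ of $s$ with $d=r+s\geq1$. Zero parts play no role and are discarded. Write $m$ for the number of parts of $\bfb$ and $b$ for its largest part, with $m=b=0$ if $s=0$.

Following \cite{Wil2}, let $\kappa$ be the \defn{coloring} of $[d]=\{1,\dots,d\}$ which gives $\bfa_i$ consecutive elements the \defn{unbarred} letter $i$ and $\bfb_j$ consecutive elements the \defn{barred} letter $\bar j$. It sends subsets of $[d]$ to multisets of letters. Let $G=S_\bfa\times S_\bfb\subseteq S_d$ be the group of color-preserving permutations, and let $\chi(g)$ be the sign of $g\in G$ on the elements with barred colors. Two set partitions of $[d]$ are in the same $G$-orbit exactly when they have the same image under $\kappa$.

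A multiset of letters is \defn{admissible} if it is nonempty and repeats no barred letter. It is \defn{even} or \defn{odd} according to the parity of its number of barred letters. We apply the same words to a subset $B\subseteq[d]$ through its color $\kappa(B)$. For a set partition $\pi$ of $[d]$, write $S_\pi$ for the symmetric group on the set of blocks of $\pi$, write $Y_\pi\subseteq S_\pi$ for the subgroup preserving the colors of blocks, and write $G_\pi$ for the stabilizer of $\pi$ in $G$. The natural map $G_\pi\to Y_\pi$ is onto. The next observation also underlies \cite[Lemma 4.3]{Wil2}.

\begin{lemma}\label{lem:sign}
If some block of $\pi$ is not admissible, then some $g\in G_\pi$ fixes every block and has $\chi(g)=-1$. If every block is admissible, then $\chi(g)$ is the sign of the permutation which $g\in G_\pi$ induces on the odd blocks.
\end{lemma}

\begin{proof}
In the first case, transpose two elements of one block with the same barred color. In the second case, $g$ permutes the elements of color $\bar j$ as it permutes the blocks containing them. So the sign of $g$ on the blocks of a given color occurs in $\chi(g)$ once for each barred letter in that color.
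\end{proof}

\subsection{Tableaux}

Rows of Young diagrams are numbered from the bottom, and $\ell(\nu)$ is the number of rows of $\nu$. The box in row $i$ and column $j$ has \defn{content} $\ct(i,j)=j-i$. We write $\mu\sqsubseteq\nu$ if $\nu/\mu$ is a \defn{horizontal strip}, possibly empty. This means that $\nu_{i+1}\leq\mu_i\leq\nu_i$ for all $i$.

\begin{definition}
Fix a total order on admissible multisets, such as the last-letter order of \cite{Wil2}. Let $\TT(\nu)$ be the set of fillings of all the boxes of $\nu$ by admissible multisets such that
\begin{enumerate}
 \item in total, $i$ occurs $\bfa_i$ times and $\bar j$ occurs $\bfb_j$ times,
 \item the entries weakly increase along rows and up columns, and
 \item no even entry is repeated in a column and no odd entry is repeated in a row.
\end{enumerate}
\end{definition}

These are the semistandardness conditions of \cite{Wil2}, except that we have no empty boxes.

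Let $\FF(\nu)$ be the set of fillings $t$ of $\nu$ by the blocks of a set partition of $[d]$, each block being used once. If this set partition is $\pi$, we say $t$ is \defn{supported} on $\pi$. The group $S_d$ acts on $\FF(\nu)$ by relabeling, and $S_\pi$ acts on the fillings supported on $\pi$ by permuting their entries. A \defn{lift} of $T\in\TT(\nu)$ is a filling $t\in\FF(\nu)$ with $\kappa(t)=T$. The lifts of $T$ form one $G$-orbit, and we fix one lift $t_T$.

\subsection{Specht Modules}\label{sec:specht}

Let $\kk$ be a field. For a bijective filling $t$ of $\nu\vdash N$ by an $N$-element set, write $\{t\}$ for its row tabloid and $C_t$ for its column group, and set
\[
 A_t=\sum_{c\in C_t}\sgn(c)c,\qquad \xi_t=A_t\{t\}.
\]
The tabloids form a basis of the permutation module $M^\nu$, and the \defn{polytabloids} $\xi_t$ span the Specht module $S^\nu$. When the $N$-element set consists of the blocks of $\pi$, we write $M^\nu_\pi$ and $S^\nu_\pi$.

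Suppose $N!\neq0$ in $\kk$. Then $\kk S_N$ is split semisimple with simple modules $S^\nu$, and we write $\varepsilon_\nu$ for the corresponding central idempotents. These are fixed by $\sigma\mapsto\sigma^{-1}$. We use three classical facts.
\begin{itemize}
 \item[(S1)] \cite[Lemma 4.6]{Jam} If $t$ has shape $\nu$ and $A_tM^\rho\neq0$, then $\rho\trianglelefteq\nu$ in the dominance order.
 \item[(S2)] (Pieri rules) For $\mu\vdash k$, inducing $S^\mu\otimes\mathrm{triv}$ from $S_k\times S_{N-k}$ to $S_N$ gives the sum of the $S^\nu$ with $\mu\sqsubseteq\nu$, each once. With $\sgn$ in place of $\mathrm{triv}$, the same holds for vertical strips.
 \item[(S3)] \cite{Juc} The Jucys--Murphy elements $X_i=\sum_{j<i}(j\;i)$ commute, and for an indeterminate $y$ the product $\prod_{i=1}^N(y-X_i)$ acts on $S^\nu$ as $\prod_{\square\in\nu}(y-\ct\square)$.
\end{itemize}

\subsection{The Partition Algebra and its Cell Modules}

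For $\delta\in\kk$, the partition algebra $P_d(\delta)$ has as a basis the set partitions of two rows of $d$ vertices. Diagrams are multiplied by stacking, with a factor of $\delta$ for each component confined to the middle row. The algebra contains $\kk S_d$, and flipping diagrams is an anti-involution $*$ which inverts permutations.

A \defn{half diagram} with $k$ marks is a tuple $h=(\pi;B_1,\dots,B_k)$, where $\pi$ is a set partition of $[d]$, called its \defn{support}, and the \defn{marked} blocks $B_1,\dots,B_k$ are distinct blocks of $\pi$. Let $H_k$ be the vector space with these as a basis. A diagram acts on $h$ by being stacked on top, the marks passing to the top row. The result is zero if two marks are joined or a mark fails to reach the top row. Otherwise each component which misses the top row gives a factor of $\delta$. The group $S_k$ acts freely on the right by reordering the marks, and this commutes with the action of $P_d(\delta)$. For $\mu\vdash k$ with $0\leq k\leq d$, set
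\[
 \Delta(\mu)=H_k\otimes_{\kk S_k}S^\mu.
\]
As an $S_d$-module, $\Delta(\mu)$ does not depend on $\delta$.

Define a bilinear form $\beta$ on $H_k$ as follows. Let $h=(\pi;B_1,\dots,B_k)$ and $h'=(\pi';B'_1,\dots,B'_k)$, and let $\pi\vee\pi'$ be the finest common coarsening of $\pi$ and $\pi'$. If $\pi\vee\pi'$ has $k$ distinct blocks containing $B_1\cup B_1',\dots,B_k\cup B_k'$ respectively, and $q$ other blocks, put $\beta(h,h')=\delta^q$. Otherwise put $\beta(h,h')=0$.

The Specht modules are the cell modules for a cellular structure on $\kk S_k$ \cite{Mur}. Write $(\,,)$ for the cell form on $S^\mu$. It is symmetric and invariant, and it is nondegenerate when $k!\neq0$. Define
\begin{align}
 \langle h\otimes v,h'\otimes v'\rangle=\sum_{\sigma\in S_k}\beta(h\sigma,h')\,(v,\sigma v').\label{eq:form}
\end{align}
Let $\rad\Delta(\mu)$ be the radical of this form and let $L(\mu)=\Delta(\mu)/\rad\Delta(\mu)$.

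\begin{theorem}[\cite{Xi,GP,GL}]\label{thm:cell}
Over any field, $P_d(\delta)$ is cellular with respect to $*$, with cell modules $\Delta(\mu)$ for $\abs\mu\leq d$ and cell forms \eqref{eq:form}. In particular:
\begin{enumerate}
 \item The nonzero $L(\mu)$ are absolutely simple, and each simple module occurs exactly once among them.
 \item As a bimodule, $P_d(\delta)$ has a filtration with one quotient $\Delta(\mu)\otimes\Delta(\mu)$ for each $\mu$, where the second factor is a right module through $*$.
\end{enumerate}
\end{theorem}

Number the boxes of $\mu$ by $[k]$ in a fixed way, and let $\xi\in S^\mu$ be the polytabloid of this numbering. For $\mu\subseteq\nu$ and $t\in\FF(\nu)$ supported on $\pi$, set
\[
 v_t^\mu=(\pi;B_1,\dots,B_k)\otimes\xi\in\Delta(\mu),
\]
where $B_i$ is the entry of $t$ in box number $i$ of $\mu$. In the language of \cite{HJ,Wil2}, this is the vector of the set partition tableau which has $t|_\mu$ above its long first row and the remaining blocks in that row.

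\subsection{The Mixed Multiset Partition Algebra}

From now on $\abs G\neq0$ in $\kk$. As in \cite{Wil2}, set
\[
 e=\frac1{\abs G}\sum_{g\in G}\chi(g)g,\qquad \MP(\delta)=eP_d(\delta)e.
\]
For $\kk=\C$ and $\delta=n\geq2d$, the module which \cite{Wil2} attaches to the partition $(n-\abs\mu,\mu)$ is $e\Delta(\mu)$.

\begin{lemma}\label{lem:trunc}
The nonzero $eL(\mu)$ are absolutely simple $\MP(\delta)$-modules, and each simple module occurs exactly once among them. The algebra $\MP(\delta)$ is semisimple if and only if $e\rad\Delta(\mu)=0$ for all $\mu$.
\end{lemma}

\begin{proof}
The first claim follows from Theorem~\ref{thm:cell}(1) by the standard theory of idempotent truncation \cite[Section 6.2]{Gre}. Thus the largest semisimple quotient of $\MP(\delta)$ has dimension $\sum_\mu(\dim eL(\mu))^2$. Because $e^*=e$, Theorem~\ref{thm:cell}(2) gives $\dim\MP(\delta)=\sum_\mu(\dim e\Delta(\mu))^2$. The second claim follows by comparing these as in \eqref{eq:intro}.
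\end{proof}

\section{Diagonalizing the Cell Form}\label{sec:form}

In this section and the next, we assume that $d!\neq0$ in $\kk$ and fix $\mu\vdash k$ with $k\leq d$. We begin with a version for half diagrams of the orbit basis of the partition algebra \cite{Jon,HR}.

\begin{definition}
Write $(\pi;B_1,\dots,B_k)\leq(\pi';B_1',\dots,B_k')$ if $\pi'$ is a coarsening of $\pi$ and $B_i\subseteq B_i'$ for all $i$. Define $o_h\in H_k$ by the unitriangular system
\[
 h=\sum_{h'\geq h}o_{h'},
\]
and let $\Omega$ be the linear automorphism $h\mapsto o_h$ of $H_k$.
\end{definition}

The difference $o_h-h$ is an integer combination of half diagrams with fewer blocks than $h$. The map $\Omega$ commutes with $S_d$ and $S_k$, so it induces an $S_d$-automorphism of $\Delta(\mu)$, which we also call $\Omega$. Write $(y)_q=y(y-1)\cdots(y-q+1)$.

\begin{lemma}\label{lem:orbit}
Let $h=(\pi;B_1,\dots,B_k)$ and $h'=(\pi';B_1',\dots,B_k')$. If $\pi\neq\pi'$, or if $B_i=B_j'$ for some $i\neq j$, then $\beta(o_h,o_{h'})=0$. Otherwise
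\[
 \beta(o_h,o_{h'})=(-1)^u(\delta-k-u)_{N-k-u},
\]
where $N$ is the number of blocks of $\pi$ and $u=\#\{i:B_i\neq B_i'\}$.
\end{lemma}

\begin{proof}
These are identities between integer polynomials in $\delta$, so we may work over $\mathbb Q$ with $\delta=n$ a large integer. For $i\in[k]$, let $\phi_i:[n]\to\Z$ take the value $1$ at $2i-1$, the value $-1$ at $2i$, and $0$ elsewhere. Then
\begin{align}
 \textstyle\sum_x\phi_i(x)=0,\qquad\sum_x\phi_i(x)^2=2,\qquad\phi_i\phi_j=0\quad(i\neq j).\label{eq:phi}
\end{align}
We define two functions of a map $\omega:[d]\to[n]$. Let $F_h(\omega)=\prod_i\phi_i(\omega(B_i))$ if $\omega$ is constant on the blocks of $\pi$, and $F_h(\omega)=0$ otherwise. Let $O_h(\omega)=F_h(\omega)$ if the nonempty fibers of $\omega$ are exactly the blocks of $\pi$, and $O_h(\omega)=0$ otherwise. By \eqref{eq:phi}, $F_h(\omega)=0$ whenever $\omega$ has the same value on two marked blocks. Hence $F_h=\sum_{h''\geq h}O_{h''}$, and the linear map $h\mapsto F_h$ sends $o_h$ to $O_h$.

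The sum $\sum_\omega F_h(\omega)F_{h'}(\omega)$ factors over the blocks of $\pi\vee\pi'$. By \eqref{eq:phi}, a block contributes $n$ if it has no marks, $2$ if its marks are exactly $B_i$ and $B_i'$ for one $i$, and $0$ otherwise. So the sum equals $2^k\beta(h,h')$, and by bilinearity
\[
 2^k\beta(o_h,o_{h'})=\sum_\omega O_h(\omega)O_{h'}(\omega).
\]
Every term on the right vanishes if $\pi\neq\pi'$ or if $B_i=B_j'$ with $i\neq j$. In the remaining case we are summing over injective labelings of the blocks of $\pi$ by $[n]$. If $B_i=B_i'$, this block has two useful labels, each of weight $1$. If $B_i\neq B_i'$, these two blocks must receive $2i-1$ and $2i$ in one of two orders, each of weight $-1$. The other $N-k-u$ blocks receive distinct labels from the $n-k-u$ unused ones. The sum is therefore $2^k(-1)^u(n-k-u)_{N-k-u}$.
\end{proof}

After numbering the blocks of $\pi$ by $[N]$, a half diagram supported on $\pi$ becomes an injection $f:[k]\to[N]$, and $S_\pi=S_N$ acts on these by composition. Let $f_0$ be the inclusion. Call $f$ \defn{tame} if each $i\in[k]$ has $f(i)=i$ or $f(i)>k$, and let $u(f)=\#\{i:f(i)\neq i\}$.

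\begin{lemma}\label{lem:JM}
For all $N\geq k$ and any scalar $y$,
\[
 \prod_{i=k+1}^N(y-X_i)\,f_0=\sum_{f\text{ tame}}(-1)^{u(f)}\,(y-u(f))_{N-k-u(f)}\,f.
\]
\end{lemma}

\begin{proof}
This is clear for $N=k$. Assume it for $N$ and apply $y-X_{N+1}$. If $f$ is tame with image in $[N]$, then
\[
 (y-X_{N+1})f=(y-N+k)f-\sum_{i=1}^kf^{(i)},
\]
where $f^{(i)}$ is the tame injection obtained by changing $f(i)$ to $N+1$. So the coefficient of such an $f$ is multiplied by $y-N+k$, as required.

Now let $f'$ be tame with $f'(i)=N+1$, and put $u=u(f')$ and $q=N+1-k-u$. We have $f'=f^{(i)}$ for one tame $f$ with $f(i)=i$, which has $u(f)=u-1$, and for $q$ tame $f$ with $k<f(i)\leq N$, which have $u(f)=u$. The coefficient of $f'$ is thus
\[
 (-1)^u\big((y-u+1)_q-q\,(y-u)_{q-1}\big)=(-1)^u(y-u)_q,
\]
where the subtracted term is absent if $q=0$.
\end{proof}

Let $\Delta_\pi\subseteq\Delta(\mu)$ be spanned by the $h\otimes v$ with $h$ supported on $\pi$, so that $\Delta(\mu)=\bigoplus_\pi\Delta_\pi$. If $\pi$ has $N\geq k$ blocks, then the $S_\pi$-module $\Delta_\pi$ is induced from the $S_k\times S_{N-k}$-module $S^\mu\otimes\mathrm{triv}$. By (S2), it is the direct sum of the simple modules $\varepsilon_\nu\Delta_\pi$ over all $\nu\vdash N$ with $\mu\sqsubseteq\nu$.

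\begin{definition}
For $\mu\sqsubseteq\nu$ with $\abs\nu\leq d$, set
\[
 E^\nu=\bigoplus_{\pi\text{ with }\abs\nu\text{ blocks}}\varepsilon_\nu\Delta_\pi,\qquad D^\nu=\Omega(E^\nu),\qquad
 Q_{\nu/\mu}(\delta)=\prod_{\square\in\nu/\mu}(\delta-\abs\mu-\ct\square).
\]
\end{definition}

An element $g\in S_d$ carries $\Delta_\pi$ to $\Delta_{g\pi}$ compatibly with the isomorphism $S_\pi\cong S_{g\pi}$ that it induces. So $E^\nu$ and $D^\nu$ are $S_d$-submodules, and neither depends on $\delta$.

\begin{theorem}\label{thm:diag}
The decomposition $\Delta(\mu)=\bigoplus_\nu D^\nu$ is orthogonal for the cell form. On $D^\nu$, the cell form is $Q_{\nu/\mu}(\delta)$ times a nondegenerate $S_d$-invariant form which is independent of $\delta$. Consequently
\[
 \rad\Delta(\mu)=\bigoplus_{\nu:\,Q_{\nu/\mu}(\delta)=0}D^\nu.
\]
\end{theorem}

\begin{proof}
Let $\langle\,,\rangle_0$ be given by \eqref{eq:form} with $\beta$ replaced by the form for which the half diagrams are orthonormal. Since $S_k$ acts freely on half diagrams, $\langle\,,\rangle_0$ is an orthogonal sum of copies of the form on $S^\mu$, so it is nondegenerate. It is $S_d$-invariant, the spaces $\Delta_\pi$ are mutually orthogonal for it, and it is $S_\pi$-invariant on $\Delta_\pi$. Hence the $E^\nu$ are mutually orthogonal and nondegenerate for $\langle\,,\rangle_0$.

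Define $\Gamma:H_k\to H_k$ by $\Gamma h=\sum_{h'}\beta(o_h,o_{h'})h'$. This map commutes with $S_k$, so it acts on $\Delta(\mu)$, where
\[
 \langle\Omega x,\Omega x'\rangle=\langle\Gamma x,x'\rangle_0.
\]
It remains to show that $\Gamma$ acts on $\varepsilon_\nu\Delta_\pi$ as $Q_{\nu/\mu}(\delta)$.

By Lemma~\ref{lem:orbit}, $\Gamma$ preserves $\Delta_\pi$ and commutes there with $S_\pi=S_N$. Comparing Lemma~\ref{lem:orbit} with Lemma~\ref{lem:JM} at $y=\delta-k$ gives
\[
 \Gamma f_0=Jf_0,\qquad\text{where }J=\prod_{i=k+1}^N(\delta-k-X_i).
\]
So $\Gamma x=Jx$ for all $x$ in the space $U=\varepsilon_\nu(f_0\otimes S^\mu)$. Under the subgroup $S_k\subseteq S_N$, the space $U$ is a homomorphic image of $S^\mu$. Applying (S3) to $S_N$ and to $S_k$, we find that each $x\in U$ satisfies
\[
 \prod_{\square\in\nu}(y-\ct\square)\,x=\prod_{\square\in\mu}(y-\ct\square)\prod_{i=k+1}^N(y-X_i)\,x
\]
as polynomials in $y$. Cancel the product over $\mu$ and then set $y=\delta-k$. This gives $Jx=Q_{\nu/\mu}(\delta)x$. Finally, $f_0\otimes S^\mu$ generates $\Delta_\pi$ under $S_N$, so $U$ generates $\varepsilon_\nu\Delta_\pi$. As $\Gamma$ commutes with $S_N$, it acts by the same scalar on all of $\varepsilon_\nu\Delta_\pi$.
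\end{proof}

\begin{remark}
When $\mu$ has one row, polynomials of the form $Q_{\nu/\mu}$ appear in the Gram matrix computations of \cite{KP}. In characteristic zero, a different orthogonalization is given by the seminormal form of \cite{Eny}. What we need from Theorem~\ref{thm:diag} is that its summands are stable under $S_d$, and hence under $e$. Decompositions by horizontal strips of this kind are familiar from the Pieri complexes of \cite{EFW} and from the parabolic Verma modules in Schur--Weyl duality for Deligne's category \cite{EA}. These suggested the statement, although the proof does not use them.
\end{remark}

\section{Representations of \texorpdfstring{$\MP(\delta)$}{MP(delta)}}\label{sec:reps}

We keep the assumption $d!\neq0$ and look for a basis of each space $eD^\nu$.

\begin{definition}
Let $\mu\sqsubseteq\nu$ and let $t\in\FF(\nu)$ be supported on $\pi$. Set
\[
 z_t^\mu=\sum_{c\in C_t}\sgn(c)\,v^\mu_{ct}\in\Delta_\pi,\qquad w_t^\mu=\Omega(\varepsilon_\nu z_t^\mu)\in D^\nu.
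\]
For $T\in\TT(\nu)$, set $z_T^\mu=ez_{t_T}^\mu$ and $w_T^\mu=ew_{t_T}^\mu$.
\end{definition}

These vectors do not depend on $\delta$, and a different choice of lift changes them only by a sign. Up to a nonzero scalar, $z^\mu_T$ is a signed sum of the tableau vectors of \cite{Wil2}. Each term is obtained by choosing one entry of $T$ from each column meeting $\nu/\mu$, moving the chosen entries to the long first row, and closing the gaps.

Let $K^\nu=\bigoplus_\pi S^\nu_\pi$, the sum running over the set partitions of $[d]$ with $\abs\nu$ blocks. This is an $S_d$-module with $g\xi_t=\xi_{gt}$.

\begin{lemma}\label{lem:K}
The vectors $e\xi_{t_T}$ for $T\in\TT(\nu)$ form a basis of $eK^\nu$. In particular, $\abs{\TT(\nu)}$ does not depend on the order chosen on admissible multisets.
\end{lemma}

\begin{proof}
We first compare the number of vectors with the dimension. By Frobenius reciprocity, the $G$-orbit of $\pi$ contributes to $\dim eK^\nu$ the multiplicity of $\chi|_{G_\pi}$ in $S^\nu_\pi$. By Lemma~\ref{lem:sign}, this is zero unless all blocks of $\pi$ are admissible. If they are, it is the multiplicity in $S^\nu_\pi$ of the character of the Young subgroup $Y_\pi$ which is trivial on the factors of even color and is the sign on the factors of odd color. Apply (S2) to the colors in increasing order. The multiplicity then counts the ways of building $\nu$ with a horizontal strip for each even color and a vertical strip for each odd color, of the appropriate sizes. These are the $T\in\TT(\nu)$ whose multiset of entries is $\kappa(\pi)$. Hence $\dim eK^\nu=\abs{\TT(\nu)}$.

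For independence, number the colors of the admissible subsets of $[d]$ in increasing order. Define the \defn{weight} of a tabloid with admissible entries to be the sum, over its entries, of the row index times the number of the color. The weight is $G$-invariant. Let $t=t_T$ be supported on $\pi$, and let $c\in C_t$. The columns of $T$ weakly increase, so by the rearrangement inequality $\{ct\}$ has smaller weight than $\{t\}$ unless $c\in Y_\pi$. If $c\in Y_\pi$, then $c$ moves only odd blocks, since no column of $T$ repeats an even entry. Lemma~\ref{lem:sign} then gives $ct=gt$ for some $g\in G$ with $\chi(g)=\sgn(c)$. Therefore
\[
 e\xi_t=\abs{C_t\cap Y_\pi}\,e\{t\}+(\text{tabloids of smaller weight}),
\]
and $\abs{C_t\cap Y_\pi}$ is nonzero in $\kk$ because it divides $d!$.

An element $g\in G$ fixing $\{t\}$ moves only even blocks, since no row of $T$ repeats an odd entry. So $\chi(g)=1$ for all such $g$, and $e\{t\}\neq0$. A tableau in $\TT(\nu)$ is determined by the multisets of entries in its rows, so the tabloids $\{t_T\}$ lie in distinct $G$-orbits. The leading terms $e\{t_T\}$ are thus linearly independent, and hence so are the $e\xi_{t_T}$.
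\end{proof}

Write $\rho\prec\nu$ if $\abs\rho<\abs\nu$, or if $\abs\rho=\abs\nu$ and $\rho$ is strictly below $\nu$ in the dominance order.

\begin{lemma}\label{lem:tri}
Let $\mu\sqsubseteq\nu$.
\begin{enumerate}
 \item For $t\in\FF(\nu)$, we have $z_t^\mu-w_t^\mu\in\bigoplus_{\rho\prec\nu}D^\rho$.
 \item There is an isomorphism of $S_d$-modules $K^\nu\to D^\nu$ sending $\xi_t$ to $w_t^\mu$ for all $t\in\FF(\nu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $z_t^\mu=A_tv_t^\mu$, fact (S1) shows that $\varepsilon_\rho z_t^\mu=0$ unless $\rho\trianglelefteq\nu$. So $\Omega z_t^\mu-w_t^\mu$ lies in the stated sum. The difference $z_t^\mu-\Omega z_t^\mu$ lies in the sum of the $\Delta_{\pi'}$ where $\pi'$ has fewer than $\abs\nu$ blocks. That space is stable under $\Omega$, so it equals $\bigoplus_{\abs\rho<\abs\nu}D^\rho$.

(2) Since $H_k$ is free over $\kk S_k$, we may regard $\Delta(\mu)$ as a subspace of $H_k\otimes_{\kk S_k}M^\mu$. The latter has a basis of pairs consisting of a set partition $\pi$ and a $\mu$-tabloid filled with $k$ distinct blocks of $\pi$. When $\pi$ has $\abs\nu$ blocks, let $\psi$ send such a pair to the sum of all tabloids in $M^\nu_\pi$ whose $i$th row contains the $i$th row of the given tabloid for every $i$. The map $\psi$ commutes with $S_d$ and with each $S_\pi$.

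Let $t\in\FF(\nu)$ be supported on $\pi$, and let $\gamma$ be the product of the factorials of the column lengths of $\mu$. Then $v_t^\mu=A_{t|_\mu}\{t|_\mu\}$ and $A_tA_{t|_\mu}=\gamma A_t$. Hence
\[
 \psi(z_t^\mu)=\gamma\sum A_t\{t'\},
\]
where $\{t'\}$ runs over the tabloids in $M^\nu_\pi$ which keep each entry of $t|_\mu$ in its row. If $A_t\{t'\}\neq0$, then the entries of each column of $t$ lie in distinct rows of $t'$. Consider the entry of $t$ in a box $(i,j)$ of $\nu/\mu$. The $i-1$ boxes below it belong to $\mu$, because $\nu/\mu$ is a horizontal strip, so their entries occupy rows $1,\dots,i-1$ of $t'$. Our entry therefore lies in row $i$ or higher of $t'$. The sum of the row indices of all entries is the same for $t$ and $t'$, which forces $\{t'\}=\{t\}$.

Thus $\psi(z_t^\mu)=\gamma\xi_t$, and applying $\varepsilon_\nu$ gives $\psi(\varepsilon_\nu z_t^\mu)=\gamma\xi_t\neq0$. As $\varepsilon_\nu\Delta_\pi$ is simple, $\psi$ maps it isomorphically onto $S^\nu_\pi$. So $\psi$ restricts to an isomorphism $E^\nu\to K^\nu$, and $\gamma\,\Omega\circ(\psi|_{E^\nu})^{-1}$ is the map we want.
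\end{proof}

\begin{definition}
Let $\TT_\mu$ be the union of the sets $\TT(\nu)$ over all $\nu$ with $\mu\sqsubseteq\nu$. A tableau $T\in\TT_\mu$ of shape $\nu$ is \defn{$(\mu,\delta)$-singular} if some box of $\nu/\mu$ has content equal to $\delta-\abs\mu$ in $\kk$. Otherwise it is \defn{$(\mu,\delta)$-regular}.
\end{definition}

\begin{theorem}\label{thm:basis}
Let $\kk$ be a field with $d!\neq0$, let $\delta\in\kk$ be arbitrary, and let $\abs\mu\leq d$.
\begin{enumerate}
 \item Each of $\{z_T^\mu:T\in\TT_\mu\}$ and $\{w_T^\mu:T\in\TT_\mu\}$ is a basis of $e\Delta(\mu)$.
 \item The $w_T^\mu$ with $T$ $(\mu,\delta)$-singular form a basis of $e\rad\Delta(\mu)$.
 \item The images of the $z_T^\mu$ with $T$ $(\mu,\delta)$-regular form a basis of $eL(\mu)$.
\end{enumerate}
The modules $eL(\mu)$, for those $\mu$ which have a $(\mu,\delta)$-regular tableau, form a complete set of pairwise non-isomorphic simple $\MP(\delta)$-modules.
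\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:K} and~\ref{lem:tri}(2), the $w_T^\mu$ with $T\in\TT(\nu)$ form a basis of $eD^\nu$. Such a $T$ is singular exactly when $Q_{\nu/\mu}(\delta)=0$. Theorem~\ref{thm:diag} now gives (2) and the claim about the $w_T^\mu$ in (1). It also shows that the images of the $w_T^\mu$ with $T$ regular form a basis of $eL(\mu)$.

Applying $e$ to Lemma~\ref{lem:tri}(1), we see that $z_T^\mu-w_T^\mu$ is a combination of vectors $w_{T'}^\mu$ where the shape of $T'$ precedes that of $T$ under $\prec$. So the transition matrix is unitriangular, which completes (1). In $eL(\mu)$ the $w_{T'}^\mu$ with $T'$ singular vanish. The regular $z_T^\mu$ are therefore unitriangular in the regular $w_T^\mu$ there, which proves (3). The last statement follows from Lemma~\ref{lem:trunc}.
\end{proof}

\begin{corollary}
We have
\[
 \dim eL(\mu)=\sum_{\nu:\ \mu\sqsubseteq\nu,\ Q_{\nu/\mu}(\delta)\neq0}\abs{\TT(\nu)}.
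\]
The Gram determinant of $e\Delta(\mu)$ in either basis of Theorem~\ref{thm:basis}(1) is a nonzero constant, independent of $\delta$, times $\prod_{\nu:\,\mu\sqsubseteq\nu}Q_{\nu/\mu}(\delta)^{\abs{\TT(\nu)}}$.
\end{corollary}

\begin{proof}
The first claim is Theorem~\ref{thm:basis}(3). The idempotent $e$ is self-adjoint for any $S_d$-invariant form, so the nondegenerate form on $D^\nu$ in Theorem~\ref{thm:diag} stays nondegenerate on $eD^\nu$. This gives the second claim.
\end{proof}

\begin{example}
Let $\kk=\C$, $\bfa=(1)$ and $\bfb=(2)$, so that $\kappa(1)=1$ and $\kappa(2)=\kappa(3)=\bar1$. Take $\mu=(1)$, and write $[B\mid\cdots]$ for a half diagram with marked block $B$. We list the rows of a tableau from the bottom up, separated by slashes.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
 \nu & T & z_T^\mu & Q_{\nu/\mu}(\delta)\\\hline
 (2) & \bar1,\ 1\bar1 & e[2\mid13] & \delta-2\\
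 (1,1) & \bar1\ /\ 1\bar1 & e[2\mid13]-e[13\mid2] & \delta\\
 (2,1) & 1,\ \bar1\ /\ \bar1 & e[1\mid2,3]-e[3\mid1,2] & \delta(\delta-2)
\end{array}
\]
The simple module $eL(\mu)$ has dimension $3$ unless $\delta\in\{0,2\}$. The first vector alone is a basis at $\delta=0$, and the second alone is a basis at $\delta=2$.

For $\mu=\emptyset$ the only shape is $\nu=(2)$, with $Q_{\nu/\mu}=\delta(\delta-1)$. So at $\delta=1$ we have $e\Delta(\emptyset)\neq0$ but $eL(\emptyset)=0$. This cannot happen at a nonzero parameter in the setting of \cite{OMR}.
\end{example}

\begin{remark}
We do not construct bases when $d!=0$ in $\kk$. For $e=1$ that problem includes finding the dimensions of the modular simple modules of $S_d$.
\end{remark}

\section{Semisimplicity of \texorpdfstring{$\MP(\delta)$}{MP(delta)}}\label{sec:ss}

By Theorem~\ref{thm:basis}, we need to know for which $\delta$ a singular tableau exists. Set
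\[
 \NN=\{\nu:\TT(\nu)\neq\emptyset\},\qquad R(\nu)=\{\abs\mu+\ct\square:\ \mu\sqsubseteq\nu,\ \square\in\nu/\mu\}\subseteq\Z.
\]
By Lemma~\ref{lem:K}, we may use any convenient order on multisets to test whether $\nu\in\NN$. In this section $[x,y]$ denotes an interval of integers, which is empty if $x>y$.

\begin{lemma}\label{lem:R}
The set $R(\nu)$ is the union, over all $j$ with $\nu_j>\nu_{j+1}$, of the intervals
\[
 I_j(\nu)=\big[\,\abs\nu-\nu_1+\nu_{j+1}+1-j,\ \ \abs\nu+\nu_j-1-j\,\big].
\]
In particular, a nonempty hook $\eta$ has $R(\eta)=[0,\eta_1-1]\cup[\ell(\eta),\abs\eta+\eta_1-2]$.
\end{lemma}

\begin{proof}
The boxes $(j,y)$ in row $j$ contribute the values $\abs\mu+y-j$, subject to $\nu_{i+1}\leq\mu_i\leq\nu_i$ for all $i$ and $\mu_j<y\leq\nu_j$. This requires $\nu_j>\nu_{j+1}$. The least value has $\mu_i=\nu_{i+1}$ for all $i$ and $y=\nu_{j+1}+1$. The greatest has $y=\nu_j$ and $\abs\mu=\abs\nu-1$. We can pass from the first to the second in steps of one by raising $y$ and then the parts of $\mu$.

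For a hook with at least two rows and two columns, the intervals for $j=\ell(\eta)$ and $j=1$ are the two stated ones. A single row gives $[0,2\eta_1-2]$ and a single column gives $\{0\}$, and both agree with the formula.
\end{proof}

\begin{lemma}\label{lem:hooks}
Let $u^*=\min(\lfloor(s-m)/2\rfloor,\ s-m-b+1)$. For $0\leq u\leq u^*$, the set $\NN$ contains the hook
\[
 \eta^{(u)}=(r+m+u,1^{s-m-2u}),
\]
which has $d-u$ boxes. The last of these hooks, $\eta=\eta^{(u^*)}$, satisfies one of the following:
\begin{enumerate}
 \item[(A)] $\ell(\eta)\leq2$ and $\ell(\eta)\leq\eta_1$;
 \item[(B)] $\ell(\eta)\leq b$ and $\eta_1=d-b+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $s=0$, then $u^*=0$, a row of singletons shows that $(r)\in\NN$, and (A) holds. Suppose $s\geq1$. Place in the first row, as singletons, all $r$ unbarred letters and one copy of each barred letter. There remain $M=s-m$ barred letters, with largest multiplicity $b-1$. Among them we can find $u^*=\min(\lfloor M/2\rfloor,M-b+1)$ disjoint pairs of distinct letters. Indeed, if $b-1\geq M/2$, pair each of the other letters with a copy of a most frequent one. Otherwise list the letters in weakly increasing order and pair the $i$th with the $(i+\lceil M/2\rceil)$th.

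Add $u$ of these pairs to the first row, and put the remaining letters as singletons in the first column above it. Use an order in which singletons come first, and sort the row and the column. The least entry is then in the corner. The pairs are even, so the row repeats no odd entry. All entries above the corner are odd, so the column repeats no even entry. Hence $\eta^{(u)}\in\NN$.

If $u^*=s-m-b+1$, then $\eta_1=d-b+1$ and $\ell(\eta)=\abs\eta-\eta_1+1=b-u^*$, so (B) holds. Otherwise $u^*=\lfloor(s-m)/2\rfloor<s-m-b+1$, and so $\ell(\eta)\leq2$. In this case $m\geq2$, because $m=1$ gives $s-m-b+1=0$. Thus $\eta_1\geq2$ and (A) holds.
\end{proof}

\begin{prop}\label{prop:Z}
The union of the sets $R(\nu)$ over $\nu\in\NN$ is the set $Z_{\bfa,\bfb}$ of \eqref{eq:Z}.
\end{prop}

\begin{proof}
Put $n_0=2r+s+m-2$ and $b'=d-b$, so that $Z_{\bfa,\bfb}$ is $[0,n_0]$ with the \defn{gap} $b'<n<b-b'$ removed. If $s\geq1$, fix a barred letter $\bar x$ of multiplicity $b$, and use an order in which the singleton $\bar x$ is least. There are $b'$ other letters, counted with multiplicity.

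First, let $T\in\TT(\nu)$ and suppose $\nu_j>\nu_{j+1}$. We show that $I_j(\nu)\subseteq Z_{\bfa,\bfb}$. The lower endpoint is nonnegative because $\abs\nu-\nu_1\geq j-1$. The upper endpoint is at most $\abs\nu+\nu_1-2$. The first row of $T$ has at most $r+m$ singletons, and its other entries have at least two letters each. Counting letters gives $d\geq\abs\nu+\nu_1-(r+m)$, so $\abs\nu+\nu_1-2\leq n_0$.

Suppose the gap is nonempty, so that $b-b'>b'$. Each entry of $T$ other than the singleton $\bar x$ contains one of the $b'$ other letters and at most one copy of $\bar x$. So there are at most $b'$ such entries, and at least $b-b'$ singletons $\bar x$. These singletons are odd and least, so they all lie in the first column. Writing $q=\abs\nu-\ell(\nu)$ for the number of boxes outside that column, we get
\[
 q\leq b'<b-b'\leq\ell(\nu).
\]
In particular the top row of $\nu$ has one box. If $j=\ell(\nu)$, then $I_j(\nu)$ ends at $q\leq b'$. If $j<\ell(\nu)$, then $\nu_{j+1}\geq1$ and $\nu_j\geq2$, so $q\geq(\nu_1-1)+(j-1)$. The lower endpoint of $I_j(\nu)$ is then at least
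\[
 \abs\nu-\nu_1+2-j\geq\abs\nu-q=\ell(\nu)\geq b-b'.
\]
In both cases $I_j(\nu)$ avoids the gap.

Conversely, let $n\in Z_{\bfa,\bfb}$. The hook $\eta$ of Lemma~\ref{lem:hooks} has $\abs\eta+\eta_1-2=n_0$. By Lemma~\ref{lem:R}, we have $R(\eta)=[0,n_0]$ in case (A), and $R(\eta)\supseteq[0,b']\cup[b,n_0]$ in case (B). So we may assume $b'<n<b$. Since $n$ is not in the gap, $1\leq b-n\leq b'$.

Make each of the $b'$ other letters into a singleton, and adjoin a copy of $\bar x$ to $b-n$ of these. Arrange the resulting $b'$ admissible multisets in a semistandard hook: put a least one in the corner, the other even ones in the row, and the other odd ones in the column, each in increasing order. Call its shape $\rho$, so that $\rho_1+\ell(\rho)=b'+1$. The remaining $n$ copies of $\bar x$ form a column of singletons, which we attach on the left. As $n>b'\geq\ell(\rho)$, this produces a tableau in $\TT(\nu)$, where $\nu_i=\rho_i+1$ for $1\leq i\leq n$. For $j=\ell(\rho)$ we have $\nu_j>\nu_{j+1}=1$, and $I_j(\nu)$ begins at
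\[
 (n+b')-(\rho_1+1)+2-\ell(\rho)=n.
\]
Hence $n\in R(\nu)$.
\end{proof}

\begin{theorem}\label{thm:ss}
Let $\kk$ be any field in which $\abs{S_\bfa\times S_\bfb}\neq0$, and let $\delta\in\kk$. Then $\MP(\delta)$ is semisimple if and only if $d!\neq0$ in $\kk$ and $\delta\neq n\cdot1_\kk$ for all $n\in Z_{\bfa,\bfb}$.
\end{theorem}

\begin{proof}
Suppose $d!\neq0$. By Lemma~\ref{lem:trunc} and Theorem~\ref{thm:basis}(2), the algebra fails to be semisimple exactly when some $\mu$ has a $(\mu,\delta)$-singular tableau. This says that $\delta$ is the image of an element of $R(\nu)$ for some $\nu\in\NN$, and Proposition~\ref{prop:Z} applies.

Now suppose $\kk$ has characteristic $p$ with $2\leq p\leq d$. We must show that $\MP(\delta)$ is never semisimple. Note that $p>b$, because $\abs G\neq0$.

We claim that $e\Delta(\mu)\neq0$ for some hook $\mu\vdash p$. If $p\geq d-u^*$, take $\mu=\eta^{(d-p)}$. Otherwise $\ell(\eta)\leq\max(2,b)\leq p<\abs\eta$ by Lemma~\ref{lem:hooks}, and we obtain $\mu$ by shortening the first row of $\eta$. In both cases $\TT_\mu\neq\emptyset$, so $e\Delta(\mu)\neq0$ over $\mathbb Q$ by Theorem~\ref{thm:basis}(1). The $S_d$-module $\Delta(\mu)$ is defined and free over the local ring $\Z_{(p)}$, where $e$ acts as an idempotent. The rank of $e$ is therefore the same over $\kk$ as over $\mathbb Q$, which proves the claim.

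The Specht module $S^{(p-1,1)}$ consists of the vectors in $\kk^p$ with coordinate sum zero, and over any field its $i$th exterior power is $S^{(p-i,1^i)}$. In characteristic $p$ it contains the invariant vector $(1,\dots,1)$. Exterior multiplication by a nonzero vector is exact, so we get an exact sequence of $\kk S_p$-modules
\[
 0\to S^{(p)}\to S^{(p-1,1)}\to\cdots\to S^{(1^p)}\to0.
\]
The functor $eH_p\otimes_{\kk S_p}-$ is exact, since $H_p$ is free over $\kk S_p$. It yields an exact sequence of $\MP(\delta)$-modules
\[
 0\to e\Delta((p))\to e\Delta((p-1,1))\to\cdots\to e\Delta((1^p))\to0.
\]
If $\MP(\delta)$ were semisimple, then by Lemma~\ref{lem:trunc} the nonzero terms would be pairwise non-isomorphic simple modules. Every map would then be zero, so every term would be zero. This contradicts the claim.
\end{proof}

Over $\C$, then, the nonzero modules $e\Delta(\mu)$ constructed in \cite{Wil2} are simple and pairwise non-isomorphic precisely when $\delta\notin Z_{\bfa,\bfb}$.

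\begin{example}
Here are the non-semisimple parameters over $\C$ in some cases.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c}
 \bfa & \bfb & Z_{\bfa,\bfb}\\\hline
 \text{any} & \emptyset\text{ or }(1^s) & \{0,1,\dots,2d-2\}\\
 \emptyset & (s) & \{0\}\\
 (1) & (s) & \{0,1,s-1,s,s+1\}\\
 \emptyset & (6,6) & \{0,1,\dots,12\}\\
 (2) & (10) & \{0,1,2\}\cup\{8,9,\dots,13\}
\end{array}
\]
The first line includes the criteria of \cite{MS} and \cite{OMR}. In the last two lines $P_d(\delta)$ is non-semisimple for all of $0,1,\dots,22$, and the results of \cite{Wil2} begin at $24$.
\end{example}

\section{Multivariate Polynomial Rings}\label{sec:poly}

Let $\kk=\C$, let $n\geq1$, and let $V_n=\C^n$ be the permutation module of $S_n$. Take one set of $n$ commuting variables for each part of $\bfa$ and one set of $n$ anti-commuting variables for each part of $\bfb$. The polynomials of multidegree $(\bfa,\bfb)$ form the $S_n$-module
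\[
 W_n=\Sym^\bfa(V_n)\otimes{\textstyle\bigwedge^\bfb}(V_n)\cong eV_n^{\otimes d},
\]
on which $\MP(n)$ acts. For $\lambda\vdash n$, write $\lambda^*=(\lambda_2,\lambda_3,\dots)$. We use the following form of Schur--Weyl duality.

\begin{theorem}[\cite{Jon,Mar}; see \cite{HR,BDO}]\label{thm:SW}
For every $n\geq1$, the map $P_d(n)\to\End_{S_n}(V_n^{\otimes d})$ is onto. Its kernel is spanned by the orbit basis elements $x_\pi$ for which the diagram $\pi$ has more than $n$ blocks. Moreover, $V_n^{\otimes d}\cong\bigoplus S^\lambda\otimes L(\lambda^*)$, summed over all $\lambda\vdash n$ with $\abs{\lambda^*}\leq d$.
\end{theorem}

Here the orbit basis is defined by requiring each diagram to be the sum of the $x_{\pi'}$ over its coarsenings $\pi'$.

\begin{theorem}\label{thm:poly}
Let $n\geq1$.
\begin{enumerate}
 \item For $\lambda\vdash n$ with $\abs{\lambda^*}\leq d$, the multiplicity space of $S^\lambda$ in $W_n$ is $eL(\lambda^*)$. It has as a basis the images of the $z_T^{\lambda^*}$ with $T\in\TT(\nu)$ and $\nu\sqsubseteq\lambda$.
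 \item The surjection $\MP(n)\to\End_{S_n}(W_n)$ is an isomorphism if and only if $n\geq2r+s+m$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The first claim follows by applying $e$ to Theorem~\ref{thm:SW}. Let $\mu=\lambda^*$ and $\mu\sqsubseteq\nu$. We have $n-\abs\mu=\lambda_1\geq\mu_1$, and the boxes of $\nu$ above the first row have content less than $\mu_1$. So $\nu/\mu$ has a box of content $n-\abs\mu$ exactly when $\nu_1>\lambda_1$. The regular shapes are thus those with $\lambda_1\geq\nu_1\geq\lambda_2\geq\nu_2\geq\cdots$, and Theorem~\ref{thm:basis}(3) applies.

(2) The kernel is spanned by the $ex_\pi e$ where $\pi$ has more than $n$ blocks. The linear map sending each diagram $\pi$ to $x_\pi$ is an automorphism of $P_d(n)$ as a $\C S_d$-bimodule, so $ex_\pi e\neq0$ if and only if $e\pi e\neq0$. Color both rows of $\pi$ by $\kappa$, regarding the letters of the two rows as different. By \cite[Lemma 4.3]{Wil2}, $e\pi e\neq0$ if and only if no block repeats a barred letter and no colored block with an odd number of barred letters occurs twice.

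Such a $\pi$ has at most $2r+2m$ singleton blocks, and hence at most $\frac12(2d+2r+2m)=2r+s+m$ blocks. This number is attained. In each row, make singletons of all unbarred vertices and of one vertex of each barred color. Then match the remaining $s-m$ top vertices with the remaining $s-m$ bottom vertices. So the kernel is zero exactly when $n\geq2r+s+m$.
\end{proof}

Counting the basis in Theorem~\ref{thm:poly}(1) gives the multiplicity of $S^\lambda$ in $W_n$. An equivalent tableau formula for this number is due to Orellana and Zabrocki \cite{OZ1}; what part (1) adds is the basis.

\begin{thebibliography}{NPS19}

\bibitem[BDE19]{BDE} C.~Bowman, M.~De~Visscher, and J.~Enyang. Simple modules for the partition algebra and monotone convergence of Kronecker coefficients. \emph{Int. Math. Res. Not.}, 2019. arXiv:1607.08495.

\bibitem[BDO15]{BDO} C.~Bowman, M.~De~Visscher, and R.~Orellana. The partition algebra and the Kronecker coefficients. \emph{Trans. Amer. Math. Soc.} 367, 2015.

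\bibitem[EFW11]{EFW} D.~Eisenbud, G.~Fl{\o}ystad, and J.~Weyman. The existence of equivariant pure free resolutions. \emph{Ann. Inst. Fourier} 61, 2011.

\bibitem[Ent15]{EA} I.~Entova Aizenbud. Schur--Weyl duality for Deligne categories. \emph{Int. Math. Res. Not.}, 2015.

\bibitem[Eny13]{Eny} J.~Enyang. A seminormal form for partition algebras. \emph{J. Combin. Theory Ser. A} 120, 2013.

\bibitem[GL96]{GL} J.~J. Graham and G.~I. Lehrer. Cellular algebras. \emph{Invent. Math.} 123, 1996.

\bibitem[GP18]{GP} R.~Green and R.~Paget. Iterated inflations of cellular algebras. \emph{J. Algebra} 493, 2018.

\bibitem[Gre80]{Gre} J.~A. Green. \emph{Polynomial Representations of $GL_n$}. Lecture Notes in Math. 830, Springer, 1980.

\bibitem[HJ20]{HJ} T.~Halverson and T.~N. Jacobson. Set-partition tableaux and representations of diagram algebras. \emph{Algebr. Comb.} 3, 2020.

\bibitem[HR05]{HR} T.~Halverson and A.~Ram. Partition algebras. \emph{European J. Combin.} 26, 2005.

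\bibitem[Jam78]{Jam} G.~D. James. \emph{The Representation Theory of the Symmetric Groups}. Lecture Notes in Math. 682, Springer, 1978.

\bibitem[Jon94]{Jon} V.~F.~R. Jones. The Potts model and the symmetric group. In \emph{Subfactors (Kyuzeso, 1993)}, World Scientific, 1994.

\bibitem[Juc74]{Juc} A.-A.~A. Jucys. Symmetric polynomials and the center of the symmetric group ring. \emph{Rep. Math. Phys.} 5, 1974.

\bibitem[KP15]{KP} N.~Karimilla Bi and M.~Parvathi. Eigenvalues of Gram matrices of a class of diagram algebras. arXiv:1504.01377.

\bibitem[Mar96]{Mar} P.~Martin. The structure of the partition algebras. \emph{J. Algebra} 183, 1996.

\bibitem[MS94]{MS} P.~Martin and H.~Saleur. Algebras in higher-dimensional statistical mechanics---the exceptional partition (mean field) algebras. \emph{Lett. Math. Phys.} 30, 1994.

\bibitem[Mur95]{Mur} G.~E. Murphy. The representations of Hecke algebras of type $A_n$. \emph{J. Algebra} 173, 1995.

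\bibitem[NPS19]{NPS} S.~Narayanan, D.~Paul, and S.~Srivastava. The multiset partition algebra. arXiv:1903.10809.

\bibitem[OMR24]{OMR} K.~Orme\~no Bast\'ias, P.~Martin, and S.~Ryom-Hansen. On the spherical partition algebra. arXiv:2402.01890.

\bibitem[OZ20a]{OZ1} R.~Orellana and M.~Zabrocki. A combinatorial model for the decomposition of multivariate polynomial rings as $S_n$-modules. \emph{Electron. J. Combin.} 27(3), P3.24, 2020.

\bibitem[OZ20b]{OZ2} R.~Orellana and M.~Zabrocki. Howe duality of the symmetric group and a multiset partition algebra. arXiv:2007.07370.

\bibitem[Sha14]{Sha} A.~Shalile. On the modular representation theory of the partition algebra. arXiv:1403.5132.

\bibitem[Wil23a]{Wil1} A.~Wilson. A diagram-like basis for the multiset partition algebra. arXiv:2307.01353.

\bibitem[Wil23b]{Wil2} A.~Wilson. Super multiset RSK and a mixed multiset partition algebra. arXiv:2308.07238.

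\bibitem[Xi99]{Xi} C.~Xi. Partition algebras are cellular. \emph{Compositio Math.} 119, 1999.

\end{thebibliography}

\end{document}
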